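# A reflection proof of exponential convergence for the discrete volume-preserving fractional mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Gennaro, Kubin and Kubin proved that the discrete volume-preserving fractional mean curvature flow converges exponentially fast to a ball if $N=2$, or if $N\le 7$ and $s$ is close to $1$. We give a short proof. Comparing each minimizer with its polarization shows that the gap between opposite critical planes of Alexandrov's reflection method eventually shrinks by a fixed factor at each step. No Alexandrov theorem, qualitative or quantitative, is used. A separate short argument removes the restriction on $N$ and $s$.

## 1. The result

Let $N\ge2$ and $s\in(0,1)$, and put
$$K(x)=|x|^{-N-s},\qquad P(E)=\int_E\int_{E^c}K(x-y)\,dx\,dy .$$
As in [DKK], each set is identified with its set of points of density one. The signed distance $\operatorname{sd}_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,E^c)$ is $1$-Lipschitz. Given $m,h>0$, let
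$$\kappa=h^{-s/(1+s)},\qquad J(F)=P(F)+\kappa\,\big||F|-m\big| .$$
A *successor* of a bounded set $E$ is any minimizer of
$$F\mapsto J(F)+\frac1h\int_F\operatorname{sd}_E .$$
A *discrete flow* is a sequence $(E_n)$ in which each $E_{n+1}$ is a successor of $E_n$.

**Theorem.** *Let $N\ge2$, $s\in(0,1)$, $m,M>0$ and $0<h<(m/M)^{(1+s)/s}$. Let $(E_n)$ be a discrete flow with $E_0$ bounded, $|E_0|=m$ and $P(E_0)\le M$. Define $r$ by $|B_r|=m$. Then there are $\xi\in\mathbb R^N$ and $q\in(0,1)$ such that, for large $n$, we have $|E_n|=m$ and*
$$E_n-\xi=\{t\omega:\ \omega\in S^{N-1},\ 0\le t<r+f_n(\omega)\},$$
*where, for every $k\in\mathbb N$, $\ \|f_n\|_{C^k(S^{N-1})}\le C_k\,q^n$ for all $n\ge n_k$.*

Constants may depend on $N,s,m,M,h$ and on the flow, but never on $n$.

### Previous results

De Gennaro, Kubin and Kubin [DKK] proved the theorem for sufficiently small $h$ under the hypothesis

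**(H)** $N=2$, or $N\le7$ and $s$ is sufficiently close to $1$.

Their proof, the only one I know of, follows the strategy of Morini, Ponsiglione and Spadaro [MPS] for the classical perimeter. Besides local regularity theory, it uses:

- the nonlocal Alexandrov theorem [CFSW, CFMN];
- an analysis of components that might drift apart;
- a quantitative Alexandrov inequality, derived by expanding the first variation near a ball and using the spectral analysis of the second variation in [FFMMM];
- comparisons between dissipations and a discrete Gronwall argument from [MPS].

Hypothesis (H) was needed because an Alexandrov theorem for nonsmooth sets was missing; see the introduction of [CN]. For the smooth flow, convergence is known from nearly spherical [CN] and convex [JL] initial sets.

### What is new

One elementary estimate, Lemma 2, replaces all four ingredients above. Sections 2–4 prove the full theorem of [DKK], with an explicit bound on $h$. The only substantial results quoted are the local regularity facts of Section 3. Section 5 is not needed under (H). It extends the theorem to all $N\ge 2$ and $s\in(0,1)$.

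Several ideas come from earlier work. Polarization is classical [BS]. The monotonicity of critical planes along curvature flows goes back to Chow and Gulliver [ChG]. It was used for volume-preserving flows in [AW, IK], and for minimizing movements in [EK]. That the fractional kernel controls the first moment of the asymmetric part of a set was observed in [CFMN]. The new point is that, together, these ideas give a strict contraction.

## 2. The reflection estimate

For a unit vector $e$ and $b\in\mathbb R$, write
$$\ell(x)=x\cdot e-b,\qquad \sigma x=x-2\ell(x)e .$$
Thus $\sigma$ is the reflection in $\{\ell=0\}$, and
$$|x-\sigma y|^2=|\sigma x-y|^2=|x-y|^2+4\ell(x)\ell(y).\tag{1}$$
For a set $F$, put
$$A=\{\ell>0\}\cap(F\setminus\sigma F),\qquad A'=\{\ell>0\}\cap(\sigma F\setminus F).$$
We say that $F$ *folds at $b$* in the direction $e$ if $|A|=0$. By our convention on representatives, this means that $\sigma x\in F$ whenever $x\in F$ and $\ell(x)>0$.

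Let $F$ be bounded, with positive measure and barycentre $z_F$. Define
$$a_F(e)=\inf\{a:\ F\text{ folds at every }b\ge a\},$$
$$w_F(e)=a_F(e)+a_F(-e),\qquad w(F)=\sup_e w_F(e).$$
So $w_F(e)$ is the gap between the two critical planes normal to $e$. Clearly $w(F)\le\operatorname{diam}F$. Since $|A|$ is continuous in $b$, the set $F$ also folds at $a_F(e)$. Since $\ell\circ\sigma=-\ell$,
$$\int_{A'}\ell-\int_A\ell=-\int_F\ell=|F|\,(b-z_F\cdot e).\tag{2}$$

**Lemma 1.** *Let $0<|F|<\infty$, and define $\rho$ by $|B_\rho|=|F|$.*

*(a) If $F$ is bounded, then $a_F(e)\ge z_F\cdot e$. If equality holds, then $w_F(e)=0$.*

*(b) Let $z\in\mathbb R^N$ and $\varepsilon\ge0$. If $F$ folds in every direction $e$ at every $b>z\cdot e+\varepsilon$, then*
$$B_{\rho-2\varepsilon}(z)\subset F\subset\overline B_{\rho+2\varepsilon}(z).$$
*For bounded $F$, this applies with $z=z_F$ and $\varepsilon=w(F)$.*

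*(c) If $F$ folds at $b$, then $\operatorname{sd}_F(\sigma x)\le\operatorname{sd}_F(x)$ whenever $\ell(x)>0$.*

*Proof.* (a) If $F$ folds at $b$, then (2) gives $b\ge z_F\cdot e$. If equality holds for $b=a_F(e)$, then also $|A'|=0$. Hence $\sigma F=F$, and $a_F(-e)=-b$ by symmetry.

(b) Take $z=0$. Let $x\in F$ and $|y|<|x|-2\varepsilon$. Then $y=\sigma x$ for
$$e=\frac{x-y}{|x-y|},\qquad b=\frac{|x|^2-|y|^2}{2|x-y|}\ge\frac{|x|-|y|}2>\varepsilon ,$$
so $y\in F$. As $|F|<\infty$, it follows that $R=\sup_{x\in F}|x|$ is finite and $B_{R-2\varepsilon}\subset F\subset\overline B_R$. Hence $R-2\varepsilon\le\rho\le R$, which gives the inclusions. For the last assertion, (a) applied to $-e$ gives $a_F(e)\le z_F\cdot e+w_F(e)$.

(c) Let $y\in F$. If $\ell(y)\le0$, then $|\sigma x-y|\le|x-y|$ by (1). Otherwise $\sigma y\in F$ and $|\sigma x-\sigma y|=|x-y|$. Thus $\operatorname{dist}(\sigma x,F)\le\operatorname{dist}(x,F)$. The complement of $F$ folds across the same plane in the opposite direction, so likewise $\operatorname{dist}(x,F^c)\le\operatorname{dist}(\sigma x,F^c)$. ∎

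**Lemma 2.** *Let $E$ be bounded with $|E|>0$, let $u=\operatorname{sd}_E$, and let $F$ be a successor of $E$ with $|F|>0$.*

*(i) $F$ is bounded and $w(F)\le w(E)$.*

*(ii) If $u$ is $C^2$ with $|D^2u|\le1/\delta$ in the $2\delta$-neighbourhood of $\partial F$, then*
$$w(F)\le\frac{w(E)}{1+\gamma\delta},\qquad\text{where}\quad \gamma=\frac{(N+s)\,h\,|F|}{(\operatorname{diam}F)^{N+s+2}} .$$

*Proof.* **The competitor.** Fix $e$ and $b$. The polarization $F^*=(F\setminus A)\cup\sigma A$ has the same volume as $F$. With $\chi=\chi_F$, the number $2P(F)$ is the integral over $x,y\in\{\ell>0\}$ of
$$\big(|\chi(x)-\chi(y)|+|\chi(\sigma x)-\chi(\sigma y)|\big)K(x-y)+\big(|\chi(x)-\chi(\sigma y)|+|\chi(\sigma x)-\chi(y)|\big)K(x-\sigma y).$$
Passing to $F^*$ exchanges $\chi(x)$ and $\chi(\sigma x)$ for $x\in A$. This affects the integrand only when one of $x,y$ lies in $A$ and the other in $A'$. There it changes $2K(x-y)$ into $2K(x-\sigma y)$. The minimality of $F$ therefore gives
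$$2h\int_A\int_{A'}\big(K(x-y)-K(x-\sigma y)\big)\,dy\,dx\le\int_A\big(u(\sigma x)-u(x)\big)\,dx.\tag{3}$$
The left side is nonnegative by (1).

If $E\subset B_R$ and $b>R$, then (1) gives $u(\sigma x)<u(x)$ whenever $\ell(x)>0$. So (3) forces $|A|=0$. By Lemma 1(b), $F$ is bounded.

Now let $b$ be arbitrary. For $x\in A$ and $y\in A'$, both $x$ and $\sigma y$ lie in $F$. By (1) and the mean value theorem,
$$K(x-y)-K(x-\sigma y)\ge2(N+s)(\operatorname{diam}F)^{-N-s-2}\,\ell(x)\ell(y).$$
Put $\beta=z_F\cdot e$. By (2), $\int_{A'}\ell\ge|F|(b-\beta)$. Hence (3) yields
$$4\gamma\,(b-\beta)\int_A\ell\ \le\ \int_A\big(u(\sigma x)-u(x)\big)\,dx.\tag{4}$$

**Proof of (i).** Put $a=a_E(e)$. For $b\ge a$, the right side of (4) is nonpositive by Lemma 1(c). So $F$ folds at every $b\ge a$ with $b>\beta$.

If $a\le\beta$, Lemma 1(a) now gives $w_F(e)=0$, and there is nothing to prove for this direction in (i) or (ii). The same holds if $a_E(-e)\le-\beta$. In the remaining case we get $a_F(\pm e)\le a_E(\pm e)$, which proves (i).

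**Proof of (ii).** We stay in the remaining case. Let $b<a$ and $x\in A$, and put $\tau=a-b$ and $t=|x-\sigma x|=2\ell(x)$. The points $x+\tau e$ and $\sigma x+\tau e$ are mirror images in the plane $\{y\cdot e=a\}$. Lemma 1(c) gives $u(\sigma x+\tau e)\le u(x+\tau e)$, so
$$u(\sigma x)-u(x)\ \le\ \Delta:=u(x+\tau e)-u(x)-u(\sigma x+\tau e)+u(\sigma x).$$
This is a second difference of $u$ with steps $t$ and $\tau$. Its four points lie on a segment of length $t+\tau$. The segment meets $\partial F$, because $x\in F$ and $\sigma x\notin F$.

If $t,\tau<\delta$, the bound on $D^2u$ gives $\Delta\le t\tau/\delta$. Otherwise the Lipschitz bound gives $\Delta\le2\min(t,\tau)\le2t\tau/\delta$. In both cases
$$u(\sigma x)-u(x)\le\frac4\delta\,(a-b)\,\ell(x).$$
By (4), $|A|=0$ as soon as $\gamma\delta(b-\beta)>a-b$. Therefore
$$a_F(e)-\beta\le\frac{a_E(e)-\beta}{1+\gamma\delta}.$$
Adding the same inequality for $-e$, in which $\beta$ becomes $-\beta$, proves (ii). ∎

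## 3. Quoted regularity theory

A bounded set $F$ is a *$\Lambda$-minimizer* if $P(F)\le P(G)+\Lambda|F\triangle G|$ for all bounded $G$.

A family of sets is *uniformly $C^k$* if there are $\rho,C>0$ with the following property. For each member $F$ and each $x\in\partial F$, in suitable orthonormal coordinates centred at $x$, the set $F$ coincides in $B_\rho(x)$ with the subgraph of a function of $C^k$ norm at most $C$.

The fractional mean curvature is $H_F(x)=\mathrm{p.v.}\int(1-2\chi_F(y))K(x-y)\,dy$. We say that $H_F=g$ *weakly* if the first variation of $P$ along vector fields $X$ equals $\int_{\partial F}g\,X\cdot\nu$.

We use three standard facts. The positive constants $c,\rho_0,\varepsilon_0$ depend only on $N,s,\Lambda$.

**(R1) Density and compactness** [FFMMM, Lemma 3.1 and Theorem 3.3]. If $F$ is a $\Lambda$-minimizer, $x\in\partial F$ and $\rho\le\rho_0$, then both $F$ and $F^c$ have measure at least $c\rho^N$ in $B_\rho(x)$. In particular $|\partial F|=0$. A sequence of $\Lambda$-minimizers in a fixed ball has a subsequence converging in $L^1$ to a $\Lambda$-minimizer, with Hausdorff convergence of the boundaries.

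**(R2) Flat boundaries are regular** [CaG; FFMMM, §3]. Let $F,x,\rho$ be as in (R1). If $\partial F\cap B_\rho(x)$ lies within $\varepsilon_0\rho$ of a hyperplane through $x$, then $\partial F\cap B_{\rho/2}(x)$ is a graph with $C^1$ norm at most $C(N,s,\Lambda,\rho)$. Consequently, if the limit in (R1) is a $C^1$ set, then a tail of the subsequence is uniformly $C^1$.

**(R3) Schauder estimates** [F, Theorem 1.5]. Let $k\ge1$. Suppose that the subgraph of a Lipschitz function $\varphi:\mathbb R^{N-1}\to\mathbb R$ has weak fractional mean curvature $g(x')$ over a ball of radius $\rho$, with $g\in C^{k-1,1}$. Then $\varphi\in C^{k+1}$ on the concentric ball of radius $\rho/2$. Its norm there is bounded in terms of $N,s,k,\rho$, $\|\varphi\|_{C^{0,1}}$ and $\|g\|_{C^{k-1,1}}$.

Under (H), every $\Lambda$-minimizer is a $C^1$ set [CaG, SV, CV]. This is the purpose of (H) in [DKK].

## 4. Proof of the theorem

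Write $u_n=\operatorname{sd}_{E_n}$, $z_n=z_{E_n}$ and $D_n=\int_{E_n\triangle E_{n+1}}|u_n|$.

### Step 1. A priori bounds

Since $\int_Gu_n-\int_{E_n}u_n=\int_{G\triangle E_n}|u_n|$, minimality reads
$$J(E_{n+1})+\frac{D_n}h\le J(G)+\frac1h\int_{G\triangle E_n}|u_n|\qquad\text{for all }G.\tag{5}$$
Taking $G=E_n$ shows that $J(E_n)$ is nonincreasing, that $J(E_n)\le M$, and that $\sum D_n\le hM$. Our assumption on $h$ says that $M<\kappa m$. So $J(E_n)\le M$ implies
$$0<m_0:=m-M/\kappa\le|E_n|\le2m,\qquad P(E_n)\le\kappa|E_n|.\tag{6}$$
By induction and Lemma 2(i), each $E_n$ is bounded and $w(E_n)\le w(E_0)$. By Lemma 1(b), there is $d$ such that
$$E_n\subset B_d(z_n)\qquad\text{for all }n .$$

Since $m_0\operatorname{dist}(E_n,E_{n+1})\le D_n\le hM$, we have $|u_n|\le C$ on $B=B_d(z_{n+1})$. For bounded $G$, submodularity and the fractional isoperimetric inequality give
$$P(G\cap B)\le P(G)+P(B)-P(G\cup B)\le P(G).$$
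Comparing $E_{n+1}$ with $G\cap B$ then shows that $E_{n+1}$ is a $\Lambda$-minimizer, with $\Lambda=\kappa+C/h$.

Suppose that $x\in\partial E_{n+1}$ and $|u_n(x)|\ge2\rho$, where $\rho\le\rho_0$. Then $B_\rho(x)$ lies in $E_n$ or in $E_n^c$, and (R1) gives $D_n\ge c\rho^{N+1}$. As $D_n\to0$,
$$\sup_{\partial E_{n+1}}|u_n|\to0.\tag{7}$$

### Step 2. Uniform smoothness

Every $L^1$ limit point of $E_n-z_n$ is a $C^1$ set. Under (H) this holds because it is a $\Lambda$-minimizer. Without (H) it follows from Proposition 3 below, whose proof uses only Step 1 and (R1).

By (R1) and (R2), every subsequence of $(E_n)$ has a uniformly $C^1$ subsequence. Hence a tail of $(E_n)$ is uniformly $C^1$.

Let $F=E_{n+1}$ with $n$ large. Deform $F$ by $\mathrm{id}+tX$, where $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$. Minimality gives
$$\Big|\delta P(F)[X]+\frac1h\int_{\partial F}u_n\,X\cdot\nu\Big|\le\kappa\,\Big|\int_{\partial F}X\cdot\nu\Big| .$$
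Both expressions inside the absolute values are linear in $X$. So, weakly,
$$H_{E_{n+1}}=\lambda_n-u_n/h\qquad\text{for a constant }|\lambda_n|\le\kappa.\tag{8}$$
If $|E_{n+1}|\ne m$, the penalty is differentiable at $t=0$, and then $|\lambda_n|=\kappa$.

Assume that a tail of $(E_n)$ is uniformly $C^k$, with $k\ge1$. Then, for large $n$, the functions $u_n$ are bounded in $C^{k-1,1}$ on balls of a fixed radius centred on $\partial E_{n+1}$. For $k=1$ this is clear. For $k\ge2$ it follows from (7) and the regularity of the distance function [GT, §14.6].

In a ball $B_\rho(x_0)$ with $x_0\in\partial F$, the set $F=E_{n+1}$ coincides with the subgraph $S$ of a function $\varphi$ that is bounded in $C^k$. In $B_{\rho/2}(x_0)$ we have, weakly,
$$H_S=H_F+\psi,\qquad\psi(x)=2\int_{B_\rho(x_0)^c}(\chi_F-\chi_S)(y)\,K(x-y)\,dy,$$
and each derivative of $\psi$ is uniformly bounded there. Apply (R3) with $g(x')=(\lambda_n-u_n/h+\psi)(x',\varphi(x'))$. It shows that a tail of $(E_n)$ is uniformly $C^{k+1}$.

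By induction this holds for all $k$. The width of the tubular neighbourhood in which $u_n$ is regular depends only on the $C^2$ bounds. So there is $\delta>0$ such that, for every $k$,
$$\|u_n\|_{C^k(\{|u_n|<3\delta\})}\le C_k\qquad\text{for }n\ge n_k.\tag{9}$$
Decreasing $\delta$, we may assume that $\delta<r/2$ and that $|D^2u_n|\le1/\delta$ on this set for $n\ge n_2$.

### Step 3. Exponential decay

By (7) and (9), Lemma 2(ii) applies to $E_n$ and $E_{n+1}$ for all large $n$. By Step 1, its constant $\gamma$ is at least $(N+s)hm_0(2d)^{-N-s-2}$. Hence
$$w(E_n)\le C\theta^n\qquad\text{for some }\theta\in(0,1).$$

### Step 4. The volume

Test (8) with a field equal to $x-z_{n+1}$ near $\overline{E_{n+1}}$. By scaling,
$$N\lambda_n|E_{n+1}|=(N-s)P(E_{n+1})+\frac1h\int_{\partial E_{n+1}}u_n\,(x-z_{n+1})\cdot\nu .$$
The boundaries have bounded area, being uniformly $C^1$ and of bounded diameter. So the last term tends to $0$ by (7). Now (6) gives $\limsup|\lambda_n|\le(1-s/N)\kappa<\kappa$. Thus $|E_n|=m$ for large $n$.

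By Step 3 and Lemma 1(b), with $\varepsilon_n=C\theta^n$ and $n$ large,
$$B_{r-\varepsilon_n}(z_n)\subset E_n\subset B_{r+\varepsilon_n}(z_n),\qquad\text{and so}\qquad\big|u_n(x)-(|x-z_n|-r)\big|\le\varepsilon_n.\tag{10}$$

### Step 5. The centres

Let $v_n=z_{n+1}-z_n$. By (7) and (10), $v_n\to0$. Comparing $E_{n+1}$ with its translate gives
$$\int_{E_{n+1}}u_n\le\int_{E_{n+1}-v_n}u_n .$$
By (10), this implies
$$C\theta^n\ge\int_{B_r(v_n)}(|x|-r)\,dx-\int_{B_r}(|x|-r)\,dx=\int_{B_r(v_n)\triangle B_r}\big||x|-r\big|\,dx\ge c\,|v_n|^{N+1}.$$
The last inequality holds because $B_r(v_n)$ contains a ball of radius $|v_n|/4$ on which $|x|-r\ge|v_n|/4$. Hence $z_n$ converges to some $\xi$, and
$$|z_n-\xi|\le Cq^{2n},\qquad\text{where }q^2=\theta^{1/(N+1)}.$$

### Step 6. Convergence in $C^k$

Let $g_n(x)=u_n(x)-(|x-\xi|-r)$ and $U=\{x:\ ||x-\xi|-r|<\delta\}$. By (10) and Step 5, $\|g_n\|_\infty\le Cq^{2n}$. By (9) and interpolation, for large $n$,
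$$\|g_n\|_{C^k(U)}\le C_k\,\|g_n\|_{C^0(U)}^{1/2}\,\|g_n\|_{C^{2k}(U)}^{1/2}\le C_k'\,q^n .$$
By the implicit function theorem, $E_n=\{u_n<0\}$ is the region enclosed by a radial graph $r+f_n$ about $\xi$, where
$$f_n(\omega)=-g_n\big(\xi+(r+f_n(\omega))\,\omega\big).$$
Differentiating this identity gives $\|f_n\|_{C^k}\le C_k\|g_n\|_{C^k(U)}$ for large $n$. This proves the theorem. ∎

## 5. Removing hypothesis (H)

Hypothesis (H) entered only at the start of Step 2. The next proposition replaces it. The proof uses Brock's continuous Steiner symmetrization [B]. The idea that this lowers interaction energies at a linear rate is due to Carrillo, Hittmeir, Volzone and Yao [CHVY]; see also [DV]. We prove what we need directly.

**Proposition 3.** *For all $N\ge2$ and $s\in(0,1)$, every $L^1$ limit point $F$ of $E_n-z_n$ is a ball.*

*Proof.* By Step 1 and (R1), $F\subset B_d$ has positive measure and barycentre $0$, and $|\partial F|=0$. Along the subsequence, $|u_n(\cdot+z_n)|\to\operatorname{dist}(\cdot,\partial F)$ uniformly. By lower semicontinuity, $J(F)\le\lim J(E_n)=\lim J(E_{n+1})$. So (5) gives, for every bounded $G$,
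$$P(F)\le P(G)+\kappa\,\big||G|-|F|\big|+\frac1h\int_{G\triangle F}\operatorname{dist}(x,\partial F)\,dx.\tag{11}$$

Suppose that $F$ is not a ball, and let $B$ be the ball of volume $|F|$ centred at $0$. Both $F\setminus\overline B$ and $B\setminus F$ have positive measure, while $|\partial F|=0$. So there are balls $B_{2\rho}(x_0)\subset F$ and $B_{2\rho}(y_0)\subset F^c$ with $|x_0|>|y_0|$. Put
$$e=\frac{x_0-y_0}{|x_0-y_0|},\qquad b=\frac{(x_0+y_0)\cdot e}{2}>0,\qquad U_\eta=\{\operatorname{dist}(\cdot,\partial F)\le\eta\},\qquad R=d+1 .$$

**Smoothing.** Let $\phi$ be a mollification of $\chi_F$ at scale $\eta<1$. By the layer-cake formula and convexity,
$$\int_0^1P(\{\phi>\lambda\})\,d\lambda=\frac12\iint|\phi(x)-\phi(y)|\,K(x-y)\,dx\,dy\le P(F).$$
By Sard's theorem, some superlevel set $Q\subset B_R$ is smooth and satisfies $P(Q)\le P(F)$. Both $Q\triangle F$ and $\partial Q$ lie in $U_\eta$. Hence $|Q|\to|F|$ and $z_Q\to0$ as $\eta\to0$.

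**Sliding.** Almost every line parallel to $e$ is transversal to $\partial Q$, and so meets $Q$ in finitely many intervals. Use $x\cdot e$ as the coordinate on each line. Move each interval rigidly with velocity $-\mu$, where $\mu$ is its current midpoint. When two intervals touch, merge them and continue.

This defines sets $Q^t\subset B_R$ with $|Q^t|=|Q|$. Endpoints move with speed at most $R$, so
$$Q^t\triangle F\subset U_{\eta+Rt}.\tag{12}$$
For $x\in Q^t$, let $\mu_t(x)$ be the midpoint of the interval containing $x$. The mean of $\mu_t$ over $Q^t$ is $z_{Q^t}\cdot e$. By the law of motion, this equals $\exp(-t)\,z_Q\cdot e$.

**The perimeter decreases.** Fix two of the lines, at distance $L>0$, and let $K_L(p)=(p^2+L^2)^{-(N+s)/2}$. If $S,S'$ are the slices of $Q^t$ on these lines, the pair contributes
$$|S|\int_{\mathbb R}K_L-\int_S\int_{S'}K_L(p-p')\,dp'\,dp$$
to $P(Q^t)$. The first term does not depend on $t$.

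Let $I,I'$ be component intervals of $S,S'$, with midpoints $\mu,\mu'$. By symmetry assume $\mu\ge\mu'$. The function $\Theta(p)=|I\cap(I'+p)|$ is symmetric decreasing about $\mu-\mu'$. So $\Theta(p)\ge\Theta(-p)$ for $p>0$. Moreover, where $p>0$ and $\Theta(p)>0$, we have
$$-K_L'(p)\ge\alpha p,\qquad\alpha=(N+s)(2R)^{-N-s-2}.$$
Away from the finitely many merging times, it follows that
$$\begin{aligned}\frac d{dt}\int_I\int_{I'}K_L(p-p')\,dp'\,dp&=(\mu-\mu')\int_0^\infty\big(-K_L'(p)\big)\big(\Theta(p)-\Theta(-p)\big)\,dp\\&\ge\alpha(\mu-\mu')\int_{\mathbb R}p\,\Theta(p)\,dp=\alpha(\mu-\mu')^2\,|I|\,|I'| .\end{aligned}$$
Sum over the intervals, and integrate in time and over pairs of lines:
$$P(Q^t)\le P(Q)-\alpha\int_0^t\int_{Q^\tau}\int_{Q^\tau}\big(\mu_\tau(x)-\mu_\tau(y)\big)^2\,dy\,dx\,d\tau.\tag{13}$$

**Conclusion.** Let $\eta+Rt<\rho$ and $\tau\le t$. By (12), $Q^\tau$ contains $B_\rho(x_0)$ and misses $B_\rho(y_0)$. The interval through a point of $B_\rho(x_0)$ therefore has upper endpoint at least $x_0\cdot e$ and lower endpoint at least $y_0\cdot e$. Thus $\mu_\tau\ge b$ on $B_\rho(x_0)$.

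For small $\eta$, the mean of $\mu_\tau$ is at most $b/2$, and $|Q|\ge|F|/2$. Jensen's inequality in $y$ turns (13) into
$$P(Q^t)\le P(F)-c_1t,\qquad c_1=\alpha\,b^2\,|F|\,|B_\rho|/8 .$$
Take $G=Q^t$ in (11), use (12), and let $\eta\to0$. We obtain
$$c_1t\le\frac{Rt}{h}\,|U_{Rt}| .$$
This is false for small $t>0$, since $|U_{Rt}|\to|\partial F|=0$. Hence $F$ is a ball. ∎
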